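# Sharp normal curvature bounds in Riemannian domains, and a negative answer to a question of Petrunin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raffaelli bounded the mean of the averaged squared normal curvature κ of a closed submanifold of a Riemannian domain, with an error term given by the intrinsic scalar curvature. We strengthen this to a weighted inequality. For manifolds without positive scalar curvature we deduce a bound on the maximum with no intrinsic term, and we prove that its constant is optimal in every dimension n ≠ 5. We also determine the least normal curvature of a torus in a hyperbolic ball of large dimension. Finally, we show that for all large n the n-torus embeds in a Euclidean unit ball with κ < 3n/(n+2) everywhere. This answers in the negative a question of Petrunin, whose answer is known to be affirmative for n ≤ 18.

## 1. Introduction

Let $L^n$, $n\ge2$, be a closed connected manifold smoothly immersed in a subset $\Omega$ of a Riemannian manifold $M$. Write $\mathrm{II}$ for its second fundamental form and $H=\operatorname{tr}\mathrm{II}$. Let $\kappa(x)$ be the average of $|\mathrm{II}(e,e)|^2$ over unit vectors $e\in T_xL$. The *normal curvature* is $\mathfrak c=\max_{|e|=1}|\mathrm{II}(e,e)|$, so $\mathfrak c^2\ge\max\kappa$.

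Let $\mathrm{Sc}_n(P)$ be the ambient curvature tensor traced over an $n$-plane $P$, and put
$$E=n(n+2)\kappa,\qquad G=E-2\,\mathrm{Sc}_n(TL).$$
Petrunin's averaging identity and the Gauss equation [P, G2] read
$$E=|H|^2+2|\mathrm{II}|^2,\qquad G=3|H|^2-2\,\mathrm{Sc}_L. \tag{1}$$
We call $L$ *non-PSC* if it admits no metric of positive scalar curvature. Tori are non-PSC [GL1].

### Previous results

Raffaelli [R1] introduced
$$\Theta_n(\Omega)=\sup_{|\nabla f|\le1\text{ on }\Omega}\ \inf_P\ \operatorname{tr}_P\nabla^2f,$$
where $f$ is smooth near $\Omega$ and $P$ ranges over the $n$-planes at points of $\Omega$. The main theorem of [R1] is
$$\operatorname{ave}G\ \ge\ 3\,\Theta_n(\Omega)^2-2\operatorname{ave}\mathrm{Sc}_L. \tag{2}$$
For $n\ge3$ the topology of $L$ does not control the last term. Also, (2) is not sharp in hyperbolic balls. There the sharp inequality $\operatorname{ave}|H|^2\ge n^2\coth^2r$, with $r$ the radius, is due to Niu and Xu [NX].

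For tori in the Euclidean unit ball, Petrunin [P] proved $\mathfrak c^2\ge 3n/(n+2)$. This is sharp: for large $q$, Gromov [G1] found flat tori $T^n\subset S^{q-1}\subset\mathbb R^q$ with $|\mathrm{II}(e,e)|^2=3n/(n+2)$ for every unit $e$. Petrunin's conformal method was developed further in [CL, CW]. He asked the following.

> **Question** [P, Question 1.3]. Does every immersion of $T^n$ into a Euclidean unit ball have a point where $\kappa\ge 3n/(n+2)$?

Petrunin proved this for $n\le4$, for immersions with $\mathfrak c\le2$, and for immersions into the unit sphere. Raffaelli [R2] proved it for $n\le18$ and left $n\ge19$ open.

### New results

For a vector field $X$, an $n$-plane $P$ and $\gamma\ge0$, let $X^\top$ and $X^\perp$ be the components of $X$ tangent and normal to $P$. Define
$$Q_\gamma(X,P)=2\operatorname{tr}_P\nabla X-|X^\perp|^2-\gamma|X^\top|^2,\qquad \Lambda_\gamma(\Omega)=\sup_X\inf_PQ_\gamma(X,P),$$
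where $X$ is smooth near $\Omega$ and $P$ is as above. Set
$$c_n=3\quad(n\le4),\qquad c_n=\frac{2(n-1)}{n-2}\quad(n\ge5).$$

**Theorem 1.**

**(a)** *We have $\Lambda_\gamma(\Omega)\ge\Theta_n(\Omega)^2/\max\{1,\gamma\}$. For every $\gamma>0$ and every smooth $u>0$ on $L$,*
$$\int_LGu^2\ \ge\ 3\Lambda_\gamma(\Omega)\int_Lu^2-\int_L\Big(2\,\mathrm{Sc}_L\,u^2+\frac{12}{\gamma}|\nabla u|^2\Big).$$
*For constant $u$ this also holds with $\gamma=0$ and no gradient term.*

**(b)** *If $L$ is non-PSC, then $\max_LG\ge c_n\,\Theta_n(\Omega)^2$.*

**(c)** *For every $n\neq5$ the constant $c_n$ in (b) is the best possible, already for $L=T^n$. For $n=5$ the best constant lies in $[8/3,\,3)$.*

Taking $u=1$ in (a) recovers (2). The resulting bound is strictly stronger in hyperbolic balls (Remark 5). Part (c) shows that the constant 3 of (2) survives in the topological bound exactly when $n\le4$.

**Theorem 2.** *Let $L^n$ be non-PSC and immersed in a closed ball $B_r$ of a Cartan–Hadamard manifold $M$ with sectional curvature at most $-1$. Put*
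$$k=\Big(1+\frac{3n}{(n+2)\sinh^2r}\Big)^{1/2}.$$

**(a)** *If $\mathfrak c\le k$, then $\max G\ge3n^2\coth^2r$.*

**(b)** *If $M=\mathbb H^q$, then $\mathfrak c\ge k$. Equality forces $L$ to be a minimal submanifold of $\partial B_r$, and it is attained by tori when $q$ is large.*

Our last theorem shows that the sharp bounds for $\mathfrak c^2$ fail for $\max\kappa$, in both Euclidean and hyperbolic balls.

**Theorem 3.** *Let $\Sigma^d$ be any closed connected manifold with $d\ge3$, and let $\varepsilon>0$.*

**(a)** *For all large $N$, the product $\Sigma\times T^N$ embeds in a Euclidean unit ball with*
$$E\le 3N^2+\big(2\sqrt{3d(d+2)}+\varepsilon\big)N\quad\text{everywhere.}$$

**(b)** *For some $q$ and all large $r$, the manifold $\Sigma$ embeds in $B_r\subset\mathbb H^q$ with $\kappa\le1+(1+\varepsilon)/\sinh^2r$ everywhere.*

Part (b) is asymptotically optimal, since $\kappa\ge\coth^2r=1+1/\sinh^2r$ at a point farthest from the centre. It shows that the hyperbolic version of Petrunin's question fails in every dimension $d\ge3$.

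**Corollary 4.** *The answer to Petrunin's question is negative. For all large $n$, the torus $T^n$ embeds in a Euclidean unit ball with $\kappa\le(3n-4)/(n+2)$ everywhere. Moreover:*

1. *There is a finite $n_*\ge18$ such that Petrunin's inequality holds for all immersions of $T^n$ exactly when $n\le n_*$.*
2. *The infimum of $\max\kappa$ over immersions of $T^n$ into Euclidean unit balls converges, as $n\to\infty$, to a number in $[2,3)$.*

We do not determine $n_*$, this limit, or the best constant in Theorem 1(b) for $n=5$.

## 2. The weighted inequality

**Proof of Theorem 1(a).** Let $X$ be a smooth vector field near the image of $L$. Then
$$\operatorname{div}_L(u^2X^\top)=u^2\big(\operatorname{tr}_{TL}\nabla X+\langle H,X\rangle\big)+2u\langle\nabla u,X\rangle .$$
Integrating and completing squares gives
$$\int Q_\gamma(X,TL)u^2=\int\Big(|H|^2u^2+\frac4\gamma|\nabla u|^2-|H+X^\perp|^2u^2-\gamma\Big|uX^\top+\frac2\gamma\nabla u\Big|^2\Big).$$
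By (1),
$$\int Gu^2\ge3\int\big(Q_\gamma(X,TL)+|H+X^\perp|^2\big)u^2-\int\Big(2\,\mathrm{Sc}_L\,u^2+\frac{12}\gamma|\nabla u|^2\Big). \tag{3}$$
For constant $u$ and $\gamma=0$, the same computation gives (3) without the gradient term. Taking the supremum over $X$ proves the integral inequality.

Next suppose that $|\nabla f|\le1$ and $\operatorname{tr}_P\nabla^2f\ge A\ge0$ on $\Omega$. Put $\mu=\max\{1,\gamma\}$ and $X=(A/\mu)\nabla f$. Then $Q_\gamma\ge 2A^2/\mu-A^2/\mu$. Hence $\Lambda_\gamma\ge\Theta_n^2/\mu$. ∎

**Proof of Theorem 1(b).** As in [P], we use the conformal Laplacian. Put
$$\gamma_n=\frac{3(n-2)}{2(n-1)}.$$
For $n\ge3$, let $u>0$ be a first eigenfunction of $-4\frac{n-1}{n-2}\Delta+\mathrm{Sc}_L$. Its eigenvalue is nonpositive, since otherwise $u^{4/(n-2)}g$ would have positive scalar curvature. Thus the last integral in (3) is nonpositive for $\gamma=\gamma_n$. For $n=2$ the same holds with $u=1$, by Gauss–Bonnet. In both cases, for every $X$,
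$$\int Gu^2\ge3\int\big(Q_{\gamma_n}(X,TL)+|H+X^\perp|^2\big)u^2. \tag{4}$$
Therefore $\max G\ge3\Lambda_{\gamma_n}\ge3\Theta_n^2/\max\{1,\gamma_n\}=c_n\Theta_n^2$. ∎

**Remark 5.** In $B_r\subset\mathbb H^q$, let $\rho$ be the distance from the centre and put $a=|(\nabla\rho)^\top|^2$. Following [NX], take $X=n\coth^2r\,\tanh\rho\,\nabla\rho$. Then
$$Q_0\ge n\coth^2r\,\big(2(n-a)-n(1-a)\big)\ge n^2\coth^2r .$$
So $\Lambda_0\ge n^2\coth^2r$, whereas $\Theta_n<n\coth r$ by [R1, §6]. Minimal submanifolds of $\partial B_r$ give equality in Theorem 1(a) with $u=1$ and $\gamma=0$. This special case is the Niu–Xu inequality combined with (1).

## 3. Hyperbolic balls: proof of Theorem 2

Let $\rho$ be the distance from the centre, and write
$$y=\cosh\rho,\quad s=\sinh\rho,\quad C=\cosh r,\quad S=\sinh r.$$
The function $y$ is smooth, $|\nabla y|^2=y^2-1$, and Hessian comparison gives $\nabla^2y\ge y\,g$. Along $L$ put $p=|(\nabla y)^\perp|$. The next lemma is a negatively curved version of the angle estimates in [P, Lemma 4.1] and [CL, Lemma 12].

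**Lemma 6.** *If $\mathfrak c\le k$, then $p\ge S-k(C-y)$ on $L$.*

*Proof.* Let $V=\nabla^Ly$. We have $\nabla_L^2y\ge(y-kp)g$ and $p^2=y^2-1-|V|^2$. Hence
$$V(p^2)=2y|V|^2-2\nabla_L^2y(V,V)\le2kp|V|^2 .$$
So $\sqrt{p^2+\eta}-ky$ is nonincreasing along the flow of $V$ for every $\eta>0$, and therefore so is $p-ky$. We must show that $p-ky\ge S-kC$.

First consider a critical point of $y|_L$ whose Hessian is not positive definite. There $p=\sinh\rho$ and $\cosh\rho\le k\sinh\rho$. Thus $\sinh t-k\cosh t$ is nonincreasing for $t\in[\rho,r]$, and the bound holds.

The flow line through a noncritical point accumulates at a critical point that is not a local minimum. By monotonicity, the bound holds at noncritical points too. The remaining points are nondegenerate minima. They are isolated, so the bound extends to them by continuity. ∎

**Proof of (a).** Since $k^2<1+4/S^2\le\coth^2(r/2)$ and $\coth(r/2)=S/(C-1)$, we have $S-k(C-1)>0$. The lower bound in Lemma 6 is therefore positive. In particular $L$ avoids the centre.

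Put $a=|(\nabla\rho)^\top|^2$ and $m=kS-C$. From $k^2S^2-C^2=2(n-1)/(n+2)$ we obtain
$$m>0,\qquad mC<\frac{n-1}{n+2}. \tag{5}$$
By Lemma 6,
$$as^2=s^2-p^2\le y^2-1-\big(S-k(C-y)\big)^2=(C-y)\,\ell(y),$$
where $\ell(y)=2m-(k^2-1)(C-y)$. Evaluating the last equality at $y=1$ gives $\ell(1)<0$. As $\ell$ is affine, $\ell(y)\le2m(y-1)/(C-1)$ on $[1,C]$. Hence
$$ay^2\le\frac{2m(C-y)y^2}{(C-1)(y+1)}=\frac{C^2-y^2}{S^2}\cdot\frac{2m(C+1)y^2}{(y+1)(y+C)}\le mC\,\frac{C^2-y^2}{S^2}. \tag{6}$$
The last step uses that $y^2/((y+1)(y+C))$ is increasing in $y$.

Take $X=n\coth\rho\,\nabla\rho$, and put $\delta=4/n+\gamma_n-1$. Note that
$$0<\delta<\frac4n+\frac12\le\frac{n+2}{n-1},$$
so $\delta mC<1$ by (5). Hessian comparison and $y\ge1$ give
$$Q_{\gamma_n}(X,TL)\ge\frac{-2na+2n(n-a)y^2-n^2y^2(1-a+\gamma_na)}{s^2}\ge\frac{n^2y^2}{s^2}(1-\delta a).$$
Since $y^2/s^2-C^2/S^2=(C^2-y^2)/(s^2S^2)$, inequality (6) yields
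$$Q_{\gamma_n}(X,TL)\ge n^2\coth^2r+n^2(1-\delta mC)\frac{C^2-y^2}{s^2S^2}. \tag{7}$$
Now (4) proves (a). ∎

**Proof of (b).** In $\mathbb H^q$ we have $G=E+2n(n-1)$. Also
$$3n^2\coth^2r-2n(n-1)=n(n+2)k^2 .$$
If $\mathfrak c\le k$, then (a) gives $\max\kappa\ge k^2$. Hence $\mathfrak c\ge k$ in all cases.

If $\mathfrak c=k$, then $G\le3n^2\coth^2r$ everywhere. So (4) and (7) force $y\equiv C$ and $H=-X$. Thus $L$ lies in $\partial B_r$ and is minimal there.

Finally, $\partial B_r$ is a round sphere of radius $S$, umbilic with principal curvature $\coth r$. A Gromov torus in this sphere satisfies
$$|\mathrm{II}(e,e)|^2=\Big(\frac{3n}{n+2}-1\Big)S^{-2}+\coth^2r=k^2$$
for every unit $e$. ∎

## 4. The counterexamples

We concentrate the topology of $\Sigma$ in a tiny part of a round sphere, and push that part slightly towards the centre of the ball. Through a cross term with the large mean curvature of a torus factor, this lowers $|H|^2$ enough to pay for the topology. The cost elsewhere is negligible because a point has zero capacity. A similar use of small sets underlies the surgery theorems of [GL2, BD].

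### 4.1. Two lemmas

**Lemma 7.** *Let $K$ be a compact connected domain with smooth nonempty boundary in a Riemannian manifold $Y$. Let $F$ be smooth near $Y\setminus\operatorname{int}K$, with $\Delta F>0$. Suppose that $F$ is constant on $\partial K$ and has positive outward derivative there. Then there is a smooth $\tilde F$ on $Y$ with $\Delta\tilde F>0$ and $|\nabla\tilde F|\le\sup|\nabla F|$, equal to $F$ outside any prescribed neighbourhood of $K$.*

*Proof.* Solve $\Delta w=1$ in $K$ with $w=0$ on $\partial K$, and extend $w$ smoothly a little beyond $K$. For small $\eta>0$, the function $F_0=F|_{\partial K}+\eta w$ satisfies $|\nabla F_0|<\min_{\partial K}\partial_\nu F$. So on a thin collar around $\partial K$, the difference $F-F_0$ is negative inside $K$ and positive outside.

On this collar put $\tilde F=\frac12\big(F+F_0+\chi(F-F_0)\big)$, where $\chi$ is smooth, convex, and equal to $|t|$ outside a sufficiently small interval around $0$. This joins $F_0$ to $F$ smoothly. Its gradient is a convex combination of $\nabla F$ and $\nabla F_0$. Its Laplacian is at least the same combination of $\Delta F$ and $\Delta F_0$. ∎

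For the rest of this section put $D=d(d+2)$, the value of $E$ on the unit $d$-sphere.

**Lemma 8.** *Let $\Sigma^d$ be closed and connected, with $d\ge3$. There is $q$ with the following property. For all $b,\eta>0$ there are an embedding $\xi:\Sigma\to S^{q-1}\subset\mathbb R^q$ and a smooth $v\ge0$ on $\Sigma$ such that*
$$E_\xi+\Delta v+bv\le D+\eta .$$
*Here $E_\xi$ is computed in $\mathbb R^q$, and $\Delta$ is the Laplacian of the induced metric.*

*Proof.* Embed $\Sigma$ in some $\mathbb R^{q-1}$ so that it meets the closed unit ball exactly in the unit disc of $\mathbb R^d$. Let $Y$ be the image of $\Sigma\setminus\{0\}$ under inversion in the unit sphere. Then $Y$ agrees with $\mathbb R^d$ outside the unit ball, and $K_t=Y\cap\{|x|\le t\}$ is compact.

On $\mathbb R^d\setminus\{0\}$,
$$\Delta|x|^{-1/2}=-\tfrac12\big(d-\tfrac52\big)|x|^{-5/2}<0. \tag{8}$$
Apply Lemma 7 to $-|x|^{-1/2}$ and $K_2$, and change sign. We obtain a smooth $h$ on $Y$ with $\Delta_Yh<0$ and $h=|x|^{-1/2}$ outside $K_3$. By the minimum principle, $h>0$. Fix $A>0$ such that $E_Y+A\Delta_Yh<0$ on $K_3$.

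Let $\sigma:\mathbb R^{q-1}\to S^{q-1}$ be inverse stereographic projection, normalized so that $d\sigma_0$ is isometric. Fix a compactly supported smooth $\chi\ge0$ on $\mathbb R^{q-1}$ that equals 1 near 0. For small $\delta>0$ and $x\in Y$, define
$$\xi(x)=\sigma(\delta x),\qquad v(x)=A\chi(\delta x)h(x).$$
Both extend smoothly to $\Sigma$. The map $\xi$ is an embedding, being a Möbius image of the original one.

On $K_3$, the maps $\delta^{-1}(\xi-\sigma(0))$ converge smoothly to $d\sigma_0|_Y$ as $\delta\to0$. So, uniformly on $K_3$,
$$\delta^2(E_\xi+\Delta v+bv)\longrightarrow E_Y+A\Delta_Yh<0 .$$

Outside $K_3$, the image of $\xi$ lies in a fixed great sphere $S^d$, so $E_\xi=D$. In the stereographic coordinate $z=\delta x$ we have $v=A\sqrt\delta\,\varphi$, where $\varphi=\chi(z)|z|^{-1/2}$ does not depend on $\delta$. The function $(\Delta_{S^d}+b)\varphi$ is smooth on $S^d\setminus\{z=0\}$. By (8) it tends to $-\infty$ as $z\to0$, so it is bounded above. Hence $\Delta v+bv\le\mathrm{const}\cdot\sqrt\delta$ outside $K_3$. Any sufficiently small $\delta$ works. ∎

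### 4.2. Proof of Theorem 3(a)

Define $R>0$ by $R^4=D/3$. Take $\xi$ and $v$ from Lemma 8 with $b=3R^2$ and $\eta=\varepsilon R^2/2$. **These data remain fixed as $N\to\infty$.**

Let $\Phi:T^N\to S^{2N-1}$ be the Clifford torus. It is flat and minimal in the sphere, so its second fundamental form $B$ there has $\operatorname{tr}B=0$ and $|B|^2=N(N-1)$. For large $N$ define
$$\rho=\sqrt{N-R^2-v},\qquad F(x,t)=\big(R\,\xi(x),\ \rho(x)\Phi(t)\big).$$
Then $F$ embeds $\Sigma\times T^N$ in $\mathbb R^{q+2N}$, and $|F|^2=N-v\le N$.

Let $\Gamma=(R\xi,\rho):\Sigma\to\mathbb R^q\times\mathbb R$, and let $e^\perp$ be the component of the last coordinate vector normal to $\Gamma$. Then
$$|e^\perp|^2=1-|\nabla^\Gamma\rho|^2,\qquad\langle H_\Gamma,e^\perp\rangle=\Delta_\Gamma\rho .$$
At $(x,t)$, identify $\mathbb R^q\times\mathbb R$ with $\mathbb R^q\times\mathbb R\Phi(t)$. The second fundamental form of $F$ has three blocks:

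- On $T\Sigma$ it is $\mathrm{II}_\Gamma$.
- The mixed block vanishes, because the mixed second derivatives of $F$ are tangent to the torus factor.
- In an orthonormal frame of the torus factor it is $\rho^{-1}(B_{ij}-\delta_{ij}e^\perp)$.

The vectors $B_{ij}$ are orthogonal to $\mathbb R^q\times\mathbb R\Phi(t)$. Therefore
$$H_F=H_\Gamma-\frac N\rho e^\perp,\qquad|\mathrm{II}_F|^2=|\mathrm{II}_\Gamma|^2+\frac{N(N-1)+N|e^\perp|^2}{\rho^2},$$
and (1) gives the exact formula
$$E_F=E_\Gamma-\frac{2N\Delta_\Gamma\rho}{\rho}+\frac{3N^2-N(N+2)|\nabla^\Gamma\rho|^2}{\rho^2}. \tag{9}$$

In $C^2(\Sigma)$ we have
$$\rho=\sqrt N-\frac{R^2+v}{2\sqrt N}+O(N^{-3/2}).$$
So $\Gamma$ converges in $C^2$, up to translation, to $(R\xi,0)$. Uniformly on $\Sigma$,
$$E_\Gamma\to\frac{E_\xi}{R^2},\qquad-\frac{2N\Delta_\Gamma\rho}\rho\to\frac{\Delta v}{R^2},\qquad\frac{3N^2}{\rho^2}-3N\to3(R^2+v).$$
Dropping the nonpositive gradient term in (9), we obtain
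$$E_F\le3N+3R^2+\frac{E_\xi+\Delta v+3R^2v}{R^2}+o(1)\le3N+2\sqrt{3D}+\frac\varepsilon2+o(1).$$
The embedding $F/\sqrt N$ lies in the unit ball and has $E=NE_F$. ∎

### 4.3. Proof of Corollary 4

Take $\Sigma=T^3$ and $n=N+3$. Since $2\sqrt{45}<14$, Theorem 3(a) gives
$$E\le3N^2+14N=3n^2-4n-15$$
for large $n$. Thus $\kappa\le(3n-4)/(n+2)$.

For $n\ge1$, let $e_n$ be the infimum of $\sqrt{\max E}$ over immersions of $T^n$ into Euclidean unit balls. Petrunin's inequality in dimension $n$ says that $e_n\ge\sqrt3\,n$.

Suppose $F_1,F_2$ are immersions into unit balls with $\max E_{F_i}=a_i^2$. Put $r_i^2=a_i/(a_1+a_2)$. The product immersion $(r_1F_1,r_2F_2)$ lies in a unit ball and has
$$E=E_{F_1}/r_1^2+E_{F_2}/r_2^2\le(a_1+a_2)^2 .$$
So $e_{m+n}\le e_m+e_n$. The unit circle gives $e_1\le\sqrt3$, and hence $e_n-\sqrt3\,n$ is nonincreasing. With the counterexample and [R2], this proves statement 1.

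By Fekete's lemma, $e_n/n\to\inf_j e_j/j<\sqrt3$. The function $|x|^2/2$ shows that $\Theta_n\ge n$ for the unit ball, so Theorem 1(b) gives $e_n^2\ge2n^2$. Since $\inf\max\kappa=e_n^2/(n(n+2))$, statement 2 follows. ∎

### 4.4. Proof of Theorem 3(b)

Apply Lemma 8 with $\eta=\varepsilon D/2$ and $b=(D+\eta)/(d+2)$, and put $w=v/(2(d+2))\ge0$. Then
$$E_\xi+2(d+2)\Delta w\le(D+\eta)(1-2w). \tag{10}$$
Let $S=\sinh r$. In the hyperboloid model $\mathbb H^q\subset\mathbb R^{1,q}$, the map
$$F=\big(\sqrt{1+S^2e^{-2w}},\ Se^{-w}\xi\big)$$
embeds $\Sigma$ in $B_r$. In its induced metric, $\Delta_FF=H+d\cdot F$, so $\langle\Delta_FF,\Delta_FF\rangle=|H|^2-d^2$. By (1),
$$E_F-D=3\langle\Delta_FF,\Delta_FF\rangle-2\,\mathrm{Sc}_F .$$

As $r\to\infty$, $F/S$ converges smoothly to $e^{-w}\Xi$, where $\Xi=(1,\xi)$. This limit induces the Riemannian metric $\tilde g=e^{-2w}g_\xi$. The conformal change formulas, with derivatives on the right taken in $g_\xi$, give
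$$\tilde\Delta(e^{-w}\Xi)=e^w\Big(\Delta\Xi-d\cdot\partial_{\nabla w}\Xi+\big((d-1)|\nabla w|^2-\Delta w\big)\Xi\Big),$$
$$\widetilde{\mathrm{Sc}}=e^{2w}\big(\mathrm{Sc}_\xi+2(d-1)\Delta w-(d-1)(d-2)|\nabla w|^2\big).$$
We have $\langle\Xi,\Xi\rangle=0$, $\langle\Xi,\Delta\Xi\rangle=-d$ and $\langle\Delta\Xi,\Delta\Xi\rangle=|H_\xi|^2$. First derivatives of $\Xi$ are orthogonal to $\Xi$ and $\Delta\Xi$. So the Lorentz square of $\tilde\Delta(e^{-w}\Xi)$ is
$$e^{2w}\big(|H_\xi|^2+2d\,\Delta w-d(d-2)|\nabla w|^2\big).$$
It follows that, uniformly on $\Sigma$,
$$S^2(E_F-D)\longrightarrow e^{2w}\big(E_\xi+2(d+2)\Delta w-(d^2-4)|\nabla w|^2\big).$$
By (10) and $e^{2w}(1-2w)\le1$, the limit is at most $D+\eta$. Hence $\kappa=E_F/D\le1+(1+\varepsilon)/S^2$ for large $r$. ∎

## 5. Sharpness: proof of Theorem 1(c)

For $n\le4$, use the Clifford torus in the unit ball. It has $G=3n^2$, while $\Theta_n\ge n$. For $n\ge5$ we reduce the problem to an intrinsic one.

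**Lemma 9.** *Let $(L^n,g)$ be closed and let $c,\theta>0$. Suppose a smooth $f$ on $L$ satisfies $|\nabla f|<1$ and*
$$\frac{3(\theta-\Delta f)_+^2}{1-|\nabla f|^2}-2\,\mathrm{Sc}_g<c\,\theta^2. \tag{11}$$
*Then $L$ embeds in a compact Riemannian domain $\Omega^{n+1}$ with $\max G<c\,\Theta_n(\Omega)^2$.*

*Proof.* Put $\omega=\sqrt{1-|\nabla f|^2}$. Choose a smooth $h>(\theta-\Delta f)_+/\omega$ with $3h^2-2\,\mathrm{Sc}_g<c\theta^2$. Give $L\times\mathbb R$ the metric $e^{2zh/n}g+dz^2$. The slice $L=\{z=0\}$ has $H=-h\partial_z$, so $G<c\theta^2$ by (1).

Let $\bar f=f+z\omega+Az^2/2$, with $A$ constant. Along $L$ we have $|\nabla\bar f|=1$ and
$$\operatorname{tr}_{TL}\nabla^2\bar f=\Delta f-\langle H,\nabla\bar f\rangle=\Delta f+h\omega>\theta .$$
Along $L$, the constant $A$ contributes exactly $A\,dz^2$ to the Hessian, and $\operatorname{tr}_Pdz^2>0$ for every $n$-plane $P$ not tangent to $L$. By compactness, for large $A$ we have $\operatorname{tr}_P\nabla^2\bar f>\theta$ for all $n$-planes at points of $L$. On a sufficiently thin slab $\Omega$ around $L$, the function $\bar f/\sup_\Omega|\nabla\bar f|$ therefore shows that $\Theta_n(\Omega)\ge\theta$. ∎

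### 5.1. The constant 3 fails for every n ≥ 5

Let $g_1$ be a nonconstant conformal multiple of a flat metric on $T^n$. Its conformal Laplacian is nonnegative, with kernel spanned by a nonconstant function. Since $4\frac{n-1}{n-2}<6$, the operator $-6\Delta+\mathrm{Sc}$ has first eigenvalue $\lambda>0$ (compare [BD]). Write a positive first eigenfunction as $e^{-f/2}$. In the metric $g_1$,
$$3\Delta f-\tfrac32|\nabla f|^2+\mathrm{Sc}=\lambda .$$
For $g=t^{-2}g_1$ and $\theta=1$, the left side of (11) is $3-2\lambda t^2+O(t^4)$. For small $t$, Lemma 9 applies with some $c<3$. Together with Theorem 1(b), this proves the assertion for $n=5$.

### 5.2. The constant cₙ is optimal for n ≥ 6

Put $N=n-2$, so that $c_n=2(N+1)/N$. Given $\varepsilon\in(0,\frac12)$, we construct a metric and a smooth function $f$ on $T^n$ with
$$|\nabla f|\le1,\qquad\varepsilon^{-1}(N-\Delta f)_+^2-\mathrm{Sc}\le N(N+1)+5\varepsilon. \tag{12}$$

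This suffices. Indeed, put $\mu=\sqrt{1-3\varepsilon/2}$. For the function $\mu f$ and $\theta=\mu N$, the left side of (11) is at most $2N(N+1)+10\varepsilon$. So Lemma 9 applies to any given $c>c_n$ once $\varepsilon$ is small.

We use the following standard formula. For a metric $ds^2+g_s$, put $\mathcal A=\frac12g_s^{-1}\partial_sg_s$ and $m=\operatorname{tr}\mathcal A$. Then
$$\Delta s=m,\qquad\mathrm{Sc}=\mathrm{Sc}_{g_s}-2\partial_sm-m^2-|\mathcal A|^2. \tag{13}$$

**Step 1: a decomposition.** We claim that $T^n=W\cup(Z\times\mathbb D^2)$, glued along $\partial W=Z\times S^1$, where $Z^N$ is closed and $W$ is built from handles of index at most $n-3$.

Take a handle decomposition of $T^n$ with one 0-handle, and let $U$ be the union of the handles of index at most 2. The 0- and 1-handles form $V_1\times I$, where $I=[0,1]$ and $V_1$ is a boundary connected sum of copies of $S^1\times\mathbb D^{n-2}$.

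The attaching circles of the 2-handles can be isotoped into $\partial V_1\times\{\frac12\}$. This is because that hypersurface carries the fundamental group of $\partial(V_1\times I)$, and homotopic links are isotopic in dimension $n-1\ge5$. The framings reduce to framings in $\partial V_1$, since $\pi_1SO(n-3)\to\pi_1SO(n-2)$ is onto. Hence $U\cong V\times I$, where $V^{n-1}$ is built from handles of index at most 2.

Put $Z=\partial V$, and let $V'$ be $V$ with a collar removed. The product of the collar with $I$ is $Z\times\mathbb D^2$. Let $W$ be the closure of its complement in $T^n$, with corners smoothed. Then $W$ is obtained from $\overline{T^n\setminus U}$ by attaching $V'\times I$ along $V'\times\partial I$.

Reversing the handle decomposition shows that $\overline{T^n\setminus U}$ has handles of index at most $n-3$. Each $j$-handle of $V'$ adds a handle of index $j+1\le3\le n-3$. This proves the claim.

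**Step 2: an expanding end.** We use Gajer's form of the Gromov–Lawson surgery theorem [GL2, Ga, W]: *a compact $n$-manifold built from handles of index at most $n-3$ has a metric of positive scalar curvature that is a product near the boundary.* Give $W$ such a metric, with boundary metric $g_\partial$.

Attach $\partial W\times[0,\infty)$ with $g_s=B(\eta s)^2g_\partial$. Here $B>0$ is smooth, $B=1$ near 0, and $B(t)=t$ for $t\ge2$. By (13),
$$B^2\,\mathrm{Sc}=\mathrm{Sc}_{g_\partial}-\eta^2\big(2(N+1)BB''+N(N+1)B'^2\big).$$
Fix $\eta>0$ so small that this is positive. In particular $\mathrm{Sc}_{g_\partial}>N(N+1)\eta^2$. Lemma 7 gives a function $f$ with $\Delta f>0$, $|\nabla f|\le1$, and $f=s$ for $s\ge s_1:=2/\eta$.

Since $N(N+2)<(N+1)^2$, we can fix $\beta$ with
$$\frac N{N+1}<\beta<\sqrt{\frac N{N+2}} .$$
For small $\lambda>0$, replace the warping function $\eta s$ by $\eta\sinh(\lambda\beta s)/(\lambda\beta)$ on $s\ge2s_1$, interpolating on $[s_1,2s_1]$ with a fixed cutoff. On the compact part bounded by $s=2s_1$, this change tends to zero smoothly as $\lambda\to0$.

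Now multiply the metric by $\lambda^2$, and multiply $f$ and $s$ by $\lambda$. For small $\lambda$, the compact part has $\mathrm{Sc}>0$ and $\Delta f>N$. On the rest, $f=s$ and $g_s=(\eta/\beta)^2\sinh^2(\beta s)\,g_\partial$. There (13) gives $m>(N+1)\beta$ and $\mathrm{Sc}>-(N+1)(N+2)\beta^2$. Thus, everywhere,
$$\Delta f>N,\qquad\mathrm{Sc}>-N(N+1). \tag{14}$$

**Step 3: shrinking the circle.** We keep $f=s$ throughout this step. Fix a metric $g_Z$ on $Z$, and a smooth $\chi:\mathbb R\to[0,1]$ that is 0 on $(-\infty,1]$ and 1 on $[2,\infty)$. Replace $g_s$ by
$$\big(1-\chi(s/T)\big)g_s+\chi(s/T)\,e^{2\beta s}(d\vartheta^2+g_Z).$$
As $T\to\infty$, we have $\mathcal A\to\beta\,\mathrm{Id}$, $\partial_sm\to0$ and $\mathrm{Sc}_{g_s}\to0$, uniformly on $s\ge T$. So (14) persists for large $T$.

Beyond $2T$ we continue with metrics $g_s=a(s)^2d\vartheta^2+b(s)^2g_Z$, determined by prescribing smooth functions $\alpha=a'/a$ and $m=\alpha+Nb'/b$. We start the changes where $|\mathrm{Sc}_Z|/b^2\le\varepsilon$. We will always have $m\ge N>\alpha$, so $b$ increases and this bound persists. By (13),
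$$\mathrm{Sc}\ge-\varepsilon-2m'-m^2-\alpha^2-(m-\alpha)^2/N .$$

First decrease $m$ monotonically from $(N+1)\beta$ to $N$, with $\alpha=m/(N+1)$. During this stage
$$\mathrm{Sc}\ge-\varepsilon-\tfrac{N+2}{N+1}m^2\ge-\varepsilon-N(N+1).$$
Then keep $m=N$. Move $\alpha$ down to $-\varepsilon$, hold it there for as long as desired, and move it up to 0. Since $\alpha\in[-\varepsilon,1]$,
$$\mathrm{Sc}\ge-\varepsilon-N(N+1)+2\alpha-\big(1+\tfrac1N\big)\alpha^2\ge-N(N+1)-5\varepsilon .$$

As $\Delta f\ge N$, inequality (12) holds on everything built so far. We stop at some $s=s_2$ near which $b=b_0e^s$ and $a$ is constant. By choosing the holding time, we can make $a$ equal to any sufficiently small positive number.

**Step 4: the cap.** Put $\tau=\varepsilon/9$. For $R$ large, choose a smooth nondecreasing $\psi$ with $\psi=0$ on $[0,1]$, $\psi=1$ on $[R,\infty)$, and $\psi'(t)\le\tau/t$. Choose a smooth concave nondecreasing $\zeta$ that equals $t$ for $t\le R$ and is constant for $t\ge R+1$.

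Set $A=\frac12\zeta^\tau$ for $t\ge1$. Since $A'(1)<A(1)<1$, we can extend $A$ smoothly to $[0,1]$ with $A''<0$ on $(0,1]$ and $A=\sin t$ near 0. Give the disc $\{t\le R+2\}$ the metric $g_{\mathbb D}=dt^2+A^2d\vartheta^2$, with Gauss curvature $K=-A''/A$. Put $J=\psi'+\psi A'/A\ge0$.

On $[0,1]$ we have $J=0$ and $K>0$. For $t\ge1$,
$$K\ge\tau(1-\tau)(\zeta'/\zeta)^2,\qquad J\le2\tau\,\zeta'/\zeta .$$
Hence $J^2\le8\tau K$ everywhere, and $K>0$ on $[0,R]$.

Choose $\delta>0$ so small that $\delta^2N^2\le\tau\min_{[0,R]}K$ and Step 3 can end with $a=\delta A(R+2)$. On $Z\times\mathbb D^2$ define
$$f=s_2+\delta\int_t^{R+2}\psi,\qquad g=\delta^2g_{\mathbb D}+b_0^2e^{2f}g_Z .$$
These join the data of Step 3 smoothly, through $s=s_2+\delta(R+2-t)$. The warped product formulas give $|\nabla f|=\psi\le1$, $\ \Delta f=-J/\delta+N\psi^2$, and
$$\mathrm{Sc}=\frac{2K}{\delta^2}+\frac{\mathrm{Sc}_Z}{b_0^2e^{2f}}+\frac{2NJ}\delta-N(N+1)\psi^2\ \ge\ \frac{2K}{\delta^2}-\varepsilon-N(N+1).$$
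Since $1-\psi^2$ vanishes for $t\ge R$, our choice of $\delta$ gives
$$(N-\Delta f)^2\le\frac{2J^2}{\delta^2}+2N^2(1-\psi^2)^2\le\frac{18\tau K}{\delta^2}=\frac{2\varepsilon K}{\delta^2}.$$
So (12) holds on the cap as well. This completes the proof of Theorem 1. ∎
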